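\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\emph{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\px}{\partial_{x}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Two-bubble blow-up for gKdV]{A short construction of two-bubble blow-up for the mass-critical gKdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
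\subjclass[2020]{35B40 (primary), 35B44, 35Q51, 35Q53}

\begin{abstract}
Lan and Yuan showed that the equation
\[
\partial_{t}u+\px(\px^{2}u+u^{5})=0
\]
has a global solution made of two bubbles of opposite signs, whose $H^{1}$ norm grows like $\log^{1/6}t$. We give a short proof of their theorem, with all of its asymptotics.

The only ansatz is the sum of two solitons. The remainder is bounded by the conservation of mass and energy, and its effect on the bubbles is absorbed into four corrected parameters, which satisfy a closed differential system up to small errors. No refined profile, monotonicity formula or topological argument is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
This note concerns the mass-critical generalized Korteweg-de Vries (gKdV) equation
\begin{equation}\label{equ:gKdV}
\partial_{t}u+\px\left(\px^{2}u+u^{5}\right)=0,\quad (t,x)\in\RR\times\RR.
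\end{equation}
Its $H^{1}$ solutions conserve the mass and the energy,
\[
M(u)=\int u^{2}\dd x,\qquad E(u)=\frac12\int(\px u)^{2}\dd x-\frac16\int u^{6}\dd x .
\]
The equation and the mass are invariant under
\begin{equation}\label{equ:sym}
u\mapsto\lambda_{0}^{\frac12}u(\lambda_{0}^{3}t,\lambda_{0}x+x_{0}),\quad\lambda_{0}>0,\ x_{0}\in\RR.
\end{equation}
The function $Q(x)=(3\,\mathrm{sech}^{2}(2x))^{\frac14}$ satisfies $Q''+Q^{5}=Q$ and $E(Q)=0$, and it generates the soliton $Q(x-t)$. Lan and Yuan~\cite{LY} discovered that two solitons of opposite signs can drive each other to concentrate in infinite time. Our purpose is to give a short proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{LY}}]\label{thm:main}
There exist a solution $u\in C([0,\infty);H^{1})$ of~\eqref{equ:gKdV} and continuous functions $\lambda>0$, $x_{1}$, $x_{2}$ such that, as $t\to\infty$,
\begin{equation}\label{est:main1}
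\bigg\|u(t)-\frac{1}{\lambda^{\frac12}(t)}\sum_{j=1,2}(-1)^{j+1}Q\left(\frac{\cdot-x_{j}(t)}{\lambda(t)}\right)\bigg\|_{H^{1}}\to0,
\end{equation}
with
\begin{equation}\label{est:main2}
\begin{gathered}
\lambda(t)=(1+o(1))\log^{-\frac16}t,\qquad x_{1}(t)=(1+o(1))\,t\log^{\frac13}t,\\
x_{2}(t)-x_{1}(t)=(2+o(1))\log^{\frac56}t .
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{est:main3}
\|\px u(t)\|_{L^{2}}^{2}=(2+o(1))\|Q'\|_{L^{2}}^{2}\log^{\frac13}t .
\end{equation}
\end{theorem}

\begin{remark}
The proof shows that the norm in~\eqref{est:main1} is $O(t^{-1}\log^{-\frac13}t)$, and that each $o(1)$ above is $O(\log^{-\frac12}t)$. Unlike the proof in~\cite{LY}, it does not describe the shape of the remainder.
\end{remark}

\begin{remark}
We rely on two classical results: the local Cauchy theory (Proposition~\ref{prop:Cauchy}) and a spectral property of the linearized operator (see~\eqref{est:spectral}). No statement of~\cite{LY} is used.
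\end{remark}

\subsection{Blow-up and multi-solitons for the gKdV equation}
Blow-up for~\eqref{equ:gKdV} was first proved by Merle~\cite{MerleJAMS} and Martel-Merle~\cite{MMJAMS}. The flow near one soliton was later described by Martel-Merle-Rapha\"el~\cite{MMR1,MMR2,MMR3}; see Martel-Pilod~\cite{MP} for recent results on the possible rates. Combet-Martel~\cite{CM} constructed solutions with several bubbles that blow up in finite time.

\smallskip
Multi-solitons with distinct speeds were constructed by Martel~\cite{Martel}. When the speeds are asymptotically equal, the interaction decides the motion. For non-critical powers, Nguyen~\cite{Nguyen} built such two-solitons, at logarithmic distance, and Jendrej~\cite{Jendrej} proved that this distance is forced when the solitons are linearly unstable. Both works exclude the critical power. In the critical case, the constructions that we know are Theorem~\ref{thm:main} and the three-solitons of Lan-Yuan~\cite{LY3}. Both rest on approximate solutions with non-localized profiles and on a weighted energy estimate.

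\subsection{Related methods for other models}
Solving backwards in time from well-prepared data and passing to the limit is a method introduced by Merle~\cite{MerleCMP} for the mass-critical NLS equation. Martel-Rapha\"el~\cite{MR} extended it to strongly interacting bubbles, and their work is the model for~\cite{LY}.

\smallskip
A second approach keeps a crude ansatz, bounds the remainder by the conservation laws, and corrects the modulation parameters so as to cancel the worst terms in their equations. It was used for wave maps by Jendrej-Lawrie~\cite{JL}, following an idea of Rapha\"el-Szeftel~\cite{RS}, and for unstable gKdV solitons by Jendrej~\cite{Jendrej}. We combine the two approaches, and~\cite{Jendrej} is the closest precedent for our method.

\subsection{A roadmap of the proof}\label{SS:road}
We write $u=R_{1}+R_{2}+\e$, where $R_{1}$ and $-R_{2}$ are solitons with scales $\lambda_{1},\lambda_{2}$ and centers $x_{1}<x_{2}$. Set
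\[
z=\frac{x_{2}-x_{1}}{\lambda_{1}},\qquad\mu=\frac{\lambda_{1}^{2}}{\lambda_{2}^{2}}-1,\qquad\eta=e^{-\frac z2},\qquad\dot f=\lambda_{1}^{3}\frac{\dd f}{\dd t}.
\]
As found in~\cite{LY}, the rescaled solution has a plateau between the bubbles, of length $z$ and of height comparable to $z^{-\frac12}\eta$. This plateau acts on the bubbles at leading order. In~\cite{LY} it is built into the ansatz, together with several further corrections. Here it stays in $\e$.

\smallskip
We work with four scalar quantities $(b,a,\zeta,\nu)$. The first measures the mass missing from the left bubble. The others are $\mu$, $z$ and $\log\lambda_{1}$, corrected by linear functionals of $\e$. The proof has three parts.

\smallskip
\emph{Size of the remainder.} If $|b|\lesssim z^{-\frac12}\eta$ and $|a|\lesssim z^{\frac12}\eta$, then the conservation laws give $\e=O(\eta)$ in the rescaled $H^{1}$ norm (Lemma~\ref{le:size}). This is the size of the plateau.

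\smallskip
\emph{A closed system.} This bound on $\e$ suffices to prove
\begin{equation}\label{equ:formal}
\dot b\approx-\alpha e^{-z},\qquad\dot a\approx-\alpha ze^{-z},\qquad\dot\zeta\approx a+5zb,\qquad\dot\nu\approx-b,
\end{equation}
for a constant $\alpha>0$ (Lemmas~\ref{le:b} and~\ref{le:system}). In the last three equations, terms of size $\eta^{2}$ are negligible. In the first one, we gain a factor $z^{-1}$ by localizing the mass with a cut-off of slope $O(z^{-1})$.

\smallskip
\emph{Integration.} We integrate~\eqref{equ:formal} backwards, using $\zeta$ as the variable. This gives $a\approx zb$, hence $\dot\zeta\approx6zb$ and $\dd\nu/\dd\zeta\approx-1/(6\zeta)$, which explains the exponent $\frac16$. Errors do not grow in this direction. We stop when $z$ reaches a fixed value and only then choose the origins of time and space, so no parameter has to be adjusted.

\smallskip
The asymptotic regime, the constants $m_{0}$ and $\alpha$, and essentially the functional $J_{2}$ below are taken from~\cite{LY}. Testing $\e$ against a primitive of $\frac12Q+yQ'$ is a device of Martel-Merle~\cite{MMGAFA}, also used in~\cite{MMR1}. The quadratic correction in $b$ follows~\cite{Jendrej}, and the compactness argument follows~\cite{Martel,CMM}. What we add is the use of the conservation laws in this critical regime, and the corrected distance $\zeta$. The latter involves a first moment of $\e$, and it closes the system without any knowledge of the plateau.

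\subsection{Notation and conventions}
We write $(f,g)=\int fg\,\dd x$, and $A\asymp B$ if $A\lesssim B\lesssim A$. We set
\[
\Lambda f=\tfrac12f+yf',\qquad\cL f=-f''+f-5Q^{4}f,
\]
\[
c_{Q}=12^{\frac14},\qquad m_{0}=\frac14\int Q,\qquad\alpha=\frac{2c_{Q}^{2}}{m_{0}^{2}} .
\]
From the formula for $Q$, both $Q(y)$ and $|Q'(y)|$ equal $c_{Q}e^{-|y|}(1+O(e^{-|y|}))$. Moreover,
\begin{equation}\label{equ:int}
\int\Lambda Q=-2m_{0},\qquad\int e^{y}Q^{5}=\Big[e^{y}(Q-Q')\Big]_{-\infty}^{\infty}=2c_{Q}.
\end{equation}
We fix a smooth function $\chi:\RR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The constant $z_{0}$ is large and is fixed at the end of Section~\ref{S:dyn}. Until then, implicit constants depend neither on $z_{0}$ nor on the index $n$.

\begin{proposition}[Kenig-Ponce-Vega~\cite{KPV}]\label{prop:Cauchy}
For $r>0$ and $A>0$ there is $\tau=\tau(r,A)>0$ with the following properties. Each $u_{0}$ with $\|u_{0}\|_{H^{r}}\le A$ generates a solution $u\in C([-\tau,\tau];H^{r})$ of~\eqref{equ:gKdV}, unique in an auxiliary class. The map $u_{0}\mapsto u$ is continuous between these spaces. If also $u_{0}\in H^{r'}$ with $r'>r$, then $u\in C([-\tau,\tau];H^{r'})$.
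\end{proposition}

We call a solution \emph{smooth} if it is continuous in time with values in every $H^{r}$.

\section{The sum of two bubbles}
Time plays no role in this section. Given $\cG=(\lambda_{1},\lambda_{2},x_{1},x_{2})\in(0,\infty)^{2}\times\RR^{2}$, we define $z,\mu,\eta$ as in Section~\ref{SS:road}. For $j=1,2$, we set $\sigma_{j}=(-1)^{j+1}$ and
\[
y_{j}=\frac{x-x_{j}}{\lambda_{j}},\qquad R_{j}=\sigma_{j}\lambda_{j}^{-\frac12}Q(y_{j}),\qquad\Lambda_{j}R_{j}=\sigma_{j}\lambda_{j}^{-\frac12}(\Lambda Q)(y_{j}).
\]
For a function $u=R_{1}+R_{2}+\e\in H^{1}$, we set
\begin{gather*}
\cN^{2}=\int\left(\e^{2}+\lambda_{1}^{2}(\px\e)^{2}\right),\qquad p_{j}=(\e,R_{j}),\qquad\phi=\chi\left(\frac{3y_{1}}{z}\right),\\
V=5R_{1}^{4}+5R_{2}^{4},\qquad F=u^{5}-R_{1}^{5}-R_{2}^{5}-V\e .
\end{gather*}
Throughout the section we assume
\begin{gather}
(\e,\px R_{j})=(\e,\Lambda_{j}R_{j})=0\quad\text{for }j=1,2,\label{equ:orth}\\
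z\ge z_{0},\qquad|\mu|+\cN\le e^{-\frac z3}.\label{est:small}
\end{gather}
The quantities $z,\mu,\cN,p_{j},M(u)$ and $\lambda_{1}^{2}E(u)$ are invariant under~\eqref{equ:sym}. To prove an estimate between them, we may therefore assume
\begin{equation}\label{equ:norm}
\lambda_{1}=1,\quad x_{1}=0,\qquad\text{so that}\quad y_{1}=x,\quad R_{1}=Q,\quad x_{2}=z,\quad\lambda_{2}^{-2}=1+\mu .
\end{equation}

\subsection{The linearized operator}
The functions $Q$, $Q'$ and $\Lambda Q$ are mutually orthogonal, and $\cL Q'=0$, $\cL\Lambda Q=-2Q$. We also use the classical fact (see~\cite{Wein} and~\cite[Lemma 2.1]{MMR1}) that, for $g\in H^{1}$,
\begin{equation}\label{est:spectral}
(g,Q^{3})=(g,Q')=0\ \Longrightarrow\ (\cL g,g)\ge\|g\|_{L^{2}}^{2}.
\end{equation}
We need the following well-known consequence.

\begin{lemma}\label{le:coer}
There is $\kappa>0$ such that, for all $f\in H^{1}$,
\[
(\cL f,f)\ge\kappa\|f\|_{H^{1}}^{2}-\kappa^{-1}\left((f,Q)^{2}+(f,Q')^{2}+(f,\Lambda Q)^{2}\right).
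\]
\end{lemma}

\begin{proof}
By projection, we may assume that the three scalar products vanish. Since $(\Lambda Q,Q^{3})=\frac14\int Q^{4}\neq0$, some $g=f+\gamma\Lambda Q$ satisfies the hypothesis of~\eqref{est:spectral}. Then $(\cL f,f)=(\cL g,g)\ge\|g\|_{L^{2}}^{2}\ge\|f\|_{L^{2}}^{2}$. We conclude with $(\cL f,f)\ge\|f\|_{H^{1}}^{2}-15\|f\|_{L^{2}}^{2}$.
\end{proof}

\subsection{Leading order of the interaction}

\begin{lemma}\label{le:inter}
Under~\eqref{equ:norm}, the following estimates hold.
\begin{enumerate}
\item \emph{Bounds.} If $|f(y)|+|g(y)|\lesssim e^{-\frac{9}{10}|y|}$, then
\begin{equation}\label{est:fg}
|f(y_{1})g(y_{2})|\lesssim\eta^{\frac32}e^{-\frac1{10}(|y_{1}|+|y_{2}|)}.
\end{equation}
Moreover,
\begin{equation}\label{est:F}
|R_{1}R_{2}|\lesssim\eta^{2},\qquad\|F\|_{L^{1}}+\|F\|_{L^{2}}\lesssim\eta^{2}+\cN^{2}.
\end{equation}
\item \emph{Asymptotics.} We have
\[
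(R_{1},R_{2})=-c_{Q}^{2}z\eta^{2}+O(\eta^{2}),\qquad(R_{1}^{5},\px R_{2})=-2c_{Q}^{2}\eta^{2}+O(z^{-1}\eta^{2}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (i). We have $|y_{1}|+|y_{2}|\ge(1-|\mu|)z\ge z-1$. This gives~\eqref{est:fg} and the bound on $R_{1}R_{2}$. Since $\|\e\|_{L^{\infty}}\lesssim\cN\le1$, expanding $u^{5}$ gives $|F|\lesssim|R_{1}R_{2}|(|R_{1}|+|R_{2}|)+\e^{2}$, and the bound on $F$ follows.

\smallskip
Proof of (ii). On $[0,z]$,
\[
R_{1}R_{2}=-c_{Q}^{2}\eta^{2}\left(1+O(e^{-|y_{1}|}+e^{-|y_{2}|}+z|\mu|)\right),
\]
while $|R_{1}R_{2}|\lesssim\eta^{2}(|R_{1}|+|R_{2}|)$ outside $[0,z]$. As $z^{2}|\mu|\lesssim1$, this gives the first formula. Next, $\px R_{2}=-c_{Q}\eta^{2}e^{x}(1+O(z|\mu|+\eta))$ for $|x|\le z/2$, and $|R_{1}^{5}\px R_{2}|\lesssim\eta^{2}Q^{4}$ everywhere. The second formula follows from~\eqref{equ:int}.
\end{proof}

Under~\eqref{equ:norm}, estimate~\eqref{est:fg} also shows that the Gram matrix of the six functions
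\begin{equation}\label{equ:six}
R_{j},\quad\px R_{j},\quad\Lambda_{j}R_{j}\qquad(j=1,2)
\end{equation}
differs by $O(|\mu|+\eta)$ from a fixed positive diagonal matrix.

\subsection{Mass and energy}
Expanding the square, we get
\begin{equation}\label{equ:mass}
M(u)-2M(Q)=2(p_{1}+p_{2})+2(R_{1},R_{2})+\|\e\|_{L^{2}}^{2}.
\end{equation}

\begin{lemma}\label{le:energy}
Let $W(u)=\lambda_{1}^{2}E(u)+\frac12M(u)-M(Q)$. Then
\begin{align}
|W(u)|&\lesssim\eta^{2}+|\mu p_{2}|+\cN^{2},\label{est:Wup}\\
\cN^{2}&\lesssim|W(u)|+\eta^{2}+|\mu p_{2}|+p_{1}^{2}+p_{2}^{2}.\label{est:Wlow}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Expansion. Assume~\eqref{equ:norm} and let $R=R_{1}+R_{2}$. Since $E(R_{j})=0$, $M(R_{j})=M(Q)$ and $R_{1}-\px^{2}R_{1}=R_{1}^{5}$, we have
\[
W(R)=(R_{1}^{5},R_{2})-\frac16\int\left(R^{6}-R_{1}^{6}-R_{2}^{6}\right)=O(\eta^{2}).
\]
The gradient of $W$ at $R$ is
\[
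-\px^{2}R+R-R^{5}=-\mu R_{2}-(R^{5}-R_{1}^{5}-R_{2}^{5})=-\mu R_{2}+O_{L^{2}}(\eta^{2}).
\]
Also $|5R^{4}-V|\lesssim\eta^{2}$, and $\cN^{3}\le\eta^{2}$ by~\eqref{est:small}. Hence
\begin{equation}\label{equ:W}
W(u)=-\mu p_{2}+\tfrac12\mathcal{B}+O(\eta^{2}),\qquad\mathcal{B}=\int\left((\px\e)^{2}+\e^{2}-V\e^{2}\right),
\end{equation}
which proves~\eqref{est:Wup}.

\smallskip
\textbf{Step 2.} Coercivity. Let $\phi_{1}=\sin(\frac\pi2\phi)$ and $\phi_{2}=\cos(\frac\pi2\phi)$. Then $\phi_{1}^{2}+\phi_{2}^{2}=1$, $|\px\phi_{j}|\lesssim z^{-1}$, and $\phi_{j}=1$ for $|x-x_{j}|\le z/3$. Define $f_{j}$ by $\phi_{j}\e=\lambda_{j}^{-\frac12}f_{j}(y_{j})$. Then
\[
\mathcal{B}=\sum_{j}(\cL f_{j},f_{j})+O(z^{-1}\cN^{2}),\qquad\cN^{2}=\sum_{j}\|f_{j}\|_{H^{1}}^{2}+O(z^{-1}\cN^{2}).
\]
By~\eqref{equ:orth} and the decay of $Q$, the numbers $(f_{j},Q')$, $(f_{j},\Lambda Q)$ and $(f_{j},Q)-\sigma_{j}p_{j}$ are $O(z^{-1}\cN)$. For $z_{0}$ large, Lemma~\ref{le:coer} thus gives $\mathcal{B}\ge\frac\kappa2\cN^{2}-C(p_{1}^{2}+p_{2}^{2})$. With~\eqref{equ:W}, this proves~\eqref{est:Wlow}.
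\end{proof}

\section{Dynamics near the sum of two bubbles}\label{S:dyn}

\subsection{Modulation and corrected parameters}

\begin{lemma}\label{le:modu}
Let $u$ be a smooth solution of~\eqref{equ:gKdV} near a time $\bar t$. Suppose that $u(\bar t)=R_{1}+R_{2}+\e$ satisfies~\eqref{equ:orth}--\eqref{est:small}. Then $\cG$ has a unique continuous extension to a neighborhood of $\bar t$ for which~\eqref{equ:orth} holds, and this extension is $C^{1}$.
\end{lemma}

\begin{proof}
Assume~\eqref{equ:norm} at $\bar t$. For fixed $u$, we have $\partial_{x_{j}}\e=\px R_{j}$ and $\partial_{\lambda_{j}}\e=\lambda_{j}^{-1}\Lambda_{j}R_{j}$. So the Jacobian matrix of~\eqref{equ:orth} with respect to $\cG$ is the Gram matrix of the four functions $\px R_{j},\Lambda_{j}R_{j}$, up to $O(|\mu|+\cN)$. It is invertible, and the implicit function theorem applies.
\end{proof}

We now introduce the smooth step function
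\[
\theta(y)=-\frac{1}{2m_{0}}\int_{y}^{\infty}\Lambda Q,\qquad\theta'=\frac{\Lambda Q}{2m_{0}},\qquad\theta(-\infty)=1,\qquad\theta(+\infty)=0,
\]
and we write $\theta_{j}=\theta(y_{j})$. Consider the three test functions
\[
\rho_{1}=\theta_{1}\,\chi(-\eta y_{1}),\qquad\rho_{2}=\theta_{2}-\theta_{1},\qquad\rho_{3}=(z-y_{1})\rho_{2}.
\]
Up to exponentially decaying tails, $\rho_{1}$ is supported in $-2\eta^{-1}\le y_{1}\le0$, and $\rho_{2},\rho_{3}$ are supported in $0\le y_{1}\le z$.

\begin{definition}\label{def:para}
For $k=1,2,3$, let $J_{k}=m_{0}^{-1}\lambda_{1}^{-\frac12}(\e,\rho_{k})$. The \emph{corrected parameters} are
\begin{align*}
b&=-\frac{1}{m_{0}^{2}}\left(p_{1}+\frac12\int\e^{2}\phi\right),&a&=\mu+2J_{2},\\
\zeta&=z+2J_{3}-3zJ_{1},&\nu&=\log\lambda_{1}+J_{1}.
\end{align*}
\end{definition}

By the Cauchy-Schwarz inequality,
\begin{equation}\label{est:J}
|J_{1}|\lesssim\eta^{-\frac12}\cN,\qquad|J_{2}|\lesssim z^{\frac12}\cN,\qquad|J_{3}|\lesssim z^{\frac32}\cN .
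\end{equation}
The quantities $J_{k},b,a,\zeta$, the derivative $\dot f=\lambda_{1}^{3}\,\dd f/\dd t$ of each of them, and $\dot\nu$ are invariant under~\eqref{equ:sym}. To estimate them at a given time, we may therefore assume that~\eqref{equ:norm} holds \emph{at that time}. The dot is then the usual time derivative.

\subsection{Backward uniform estimates}

\begin{proposition}\label{prop:uni}
There are $z_{0}>1$ and $C>1$ such that, for every integer $n>z_{0}$, there is a smooth solution $u_{n}=R_{1}+R_{2}+\e$ of~\eqref{equ:gKdV} on an interval $[0,T_{n}]$ with the following properties. Its parameters are $C^{1}$ and satisfy $x_{1}(0)=0$ and $z(T_{n})=n$. On $[0,T_{n}]$, it satisfies~\eqref{equ:orth}--\eqref{est:small} and
\begin{gather}
C^{-1}(1+t)\le z^{-1}e^{\frac z2}\le C(1+t),\qquad\big|\log\big(\lambda_{1}(z/2)^{\frac16}\big)\big|\le Cz^{-\frac12},\label{est:uni1}\\
\cN+|\mu|\le Cz^{\frac12}\eta,\qquad\Big|\lambda_{j}^{2}\frac{\dd x_{j}}{\dd t}-1\Big|+\Big|\lambda_{j}^{2}\frac{\dd\lambda_{j}}{\dd t}\Big|\le C\eta\quad(j=1,2).\label{est:uni2}
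\end{gather}
\end{proposition}

The rest of this section proves Proposition~\ref{prop:uni}. We place the final data at $t=0$ and translate time at the end. Let
\[
\beta(r)=\left(\frac{\alpha}{3r}\right)^{\frac12}e^{-\frac r2}.
\]
At $t=0$, we choose $\cG$ so that
\[
x_{1}=0,\qquad\lambda_{1}=(n/2)^{-\frac16},\qquad z=n,\qquad\mu=n\beta(n).
\]
We take for $\e(0)$ the unique linear combination of the functions~\eqref{equ:six} that satisfies~\eqref{equ:orth} and
\[
p_{1}=-m_{0}^{2}\beta(n),\qquad p_{2}=-p_{1}-(R_{1},R_{2}).
\]
By the form of the Gram matrix and Lemma~\ref{le:inter}, we have $\cN\lesssim\beta(n)$ at $t=0$. In particular, \eqref{est:small} holds. Let $u$ be the smooth solution with $u(0)=R_{1}+R_{2}+\e(0)$. From~\eqref{equ:mass}, \eqref{est:Wup} and the conservation laws, we get at all times
\begin{equation}\label{est:ME}
|M(u)-2M(Q)|\lesssim e^{-n},\qquad|E(u)|\lesssim n^{\frac13}e^{-n}.
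\end{equation}
From~\eqref{est:J}, we also get
\begin{equation}\label{est:final}
b(0)=\beta(n)+O(e^{-n}),\qquad a(0)=n\beta(n)+O(e^{-\frac n2}).
\end{equation}

\subsection{Bootstrap bounds}
Consider the bounds
\begin{equation}\label{est:boot}
\left\{
\begin{aligned}
&z_{0}\le z\le n+1,\qquad|\mu|+\cN\le e^{-\frac z3},\\
&\frac{b}{\beta(z)},\quad\frac{a}{z\beta(z)},\quad\lambda_{1}(z/2)^{\frac16}\quad\text{all belong to }\ \Big[\frac12,2\Big].
\end{aligned}
\right.
\end{equation}
They hold strictly at $t=0$. Let $T_{n}$ be the supremum of the $T>0$ such that, on $[-T,0]$, the solution exists and the decomposition of Lemma~\ref{le:modu} continues and satisfies~\eqref{est:boot}. Then $T_{n}>0$. All the estimates below hold on $(-T_{n},0]$.

\begin{lemma}[Size of the remainder]\label{le:size}
We have
\begin{equation}\label{est:size}
\cN\lesssim\eta,\qquad|\mu|\lesssim z^{\frac12}\eta,\qquad|\zeta-z|+|\nu-\log\lambda_{1}|\lesssim z\eta^{\frac12},
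\end{equation}
and
\begin{equation}\label{est:p}
p_{1}=-m_{0}^{2}b+O(\eta^{2}),\qquad p_{1}+p_{2}=c_{Q}^{2}z\eta^{2}+O(\eta^{2}).
\end{equation}
\end{lemma}

\begin{proof}
Since $z\le n+1$ and $\lambda_{1}^{2}\lesssim z^{-\frac13}$, and since $r^{\frac13}e^{-r}$ decreases for $r\ge1$, estimate~\eqref{est:ME} gives
\[
|M(u)-2M(Q)|+|W(u)|\lesssim\eta^{2}.
\]
By~\eqref{est:boot}, we have $|p_{1}|\lesssim b+\cN^{2}\lesssim z^{-\frac12}\eta$. By~\eqref{equ:mass} and Lemma~\ref{le:inter}, the same bound holds for $p_{2}$. Next, by~\eqref{est:J},
\[
|\mu|\le a+2|J_{2}|\lesssim z^{\frac12}(\eta+\cN).
\]
The powers of $z$ cancel in the product $\mu p_{2}$, so~\eqref{est:Wlow} becomes $\cN^{2}\lesssim\eta^{2}+\eta\cN$. Thus $\cN\lesssim\eta$. The other estimates now follow from Definition~\ref{def:para}, \eqref{est:J}, \eqref{equ:mass} and Lemma~\ref{le:inter}.
\end{proof}

Since $\px^{2}R_{j}+R_{j}^{5}=\lambda_{j}^{-2}R_{j}$, the remainder solves
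\begin{equation}\label{equ:eps}
\partial_{t}\e+\px\left(\px^{2}\e+V\e+F\right)=\cM,
\end{equation}
where
\[
\cM=\cM_{1}+\cM_{2},\qquad\cM_{j}=\Big(\frac{\dd x_{j}}{\dd t}-\lambda_{j}^{-2}\Big)\px R_{j}+\frac{1}{\lambda_{j}}\frac{\dd\lambda_{j}}{\dd t}\Lambda_{j}R_{j}.
\]
For a function $w(t,x)$, we set
\[
\cT w=\partial_{t}w+\px^{3}w+V\px w,\qquad\cD(w)=(\e,\cT w)+(F,\px w)+(\cM,w).
\]
If $w$ decays in space, then~\eqref{equ:eps} gives
\begin{equation}\label{equ:D}
\frac{\dd}{\dd t}(\e,w)=\cD(w).
\end{equation}
The expression $\cD(w)$ is linear in $w$. It also makes sense for $w=\theta_{j}$, whose derivatives decay.

\begin{lemma}[Modulation estimates]\label{le:mod}
The second estimate in~\eqref{est:uni2} holds. At a time when~\eqref{equ:norm} holds, we have $|\cM_{j}|\lesssim\eta e^{-\frac12|y_{j}|}$ and
\begin{equation}\label{est:zmu}
\dot z=\mu-z\dot\lambda_{1}+O(\eta)=O(z\eta),\qquad\dot\mu=2\dot\lambda_{1}-2\dot\lambda_{2}+O(z^{\frac12}\eta^{2}).
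\end{equation}
\end{lemma}

\begin{proof}
Assume~\eqref{equ:norm} and let $\omega=\sum_{j}(|\dot x_{j}-\lambda_{j}^{-2}|+|\dot\lambda_{j}|)$. Let $w$ be $\px R_{j}$ or $\Lambda_{j}R_{j}$. Then $\cD(w)=0$ by~\eqref{equ:orth}, and $\|\cT w\|_{L^{2}}\lesssim1+\omega$. By~\eqref{est:F} and~\eqref{est:size}, it follows that $|(\cM,w)|\lesssim\eta(1+\omega)$. Inverting the Gram matrix, we get $\omega\lesssim\eta(1+\omega)$, hence $\omega\lesssim\eta$. Finally,
\[
\dot z=\dot x_{2}-\dot x_{1}-z\dot\lambda_{1},\qquad\dot\mu=2(1+\mu)(\dot\lambda_{1}-\dot\lambda_{2}/\lambda_{2}),
\]
and these identities give~\eqref{est:zmu}.
\end{proof}

\subsection{Evolution of the corrected parameters}
In the next two proofs, we assume~\eqref{equ:norm} at the time considered. We use $\cN\lesssim\eta$, $|\mu|\lesssim z^{\frac12}\eta$, $\|F\|_{L^{1}}+\|F\|_{L^{2}}\lesssim\eta^{2}$ and Lemma~\ref{le:mod} without further mention.

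\begin{lemma}[Localized mass]\label{le:b}
We have
\[
\dot b=-\alpha\eta^{2}+O(z^{-1}\eta^{2}).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} The linear part. We have $\dot p_{1}=\cD(R_{1})$. Since $\cL Q'=0$,
\[
\cT R_{1}=\partial_{t}R_{1}+\px R_{1}+5R_{2}^{4}\px R_{1}.
\]
The first two terms are orthogonal to $\e$ by~\eqref{equ:orth}, and the third is $O_{L^{2}}(\eta^{2})$. Also $(\cM_{1},R_{1})=0$, and $(\cM_{2},R_{1})=O(\eta^{\frac52})$ by~\eqref{est:fg}.

In the expansion of $F$, every monomial other than $5R_{1}^{4}R_{2}$ and $10R_{1}^{3}\e^{2}$ is divisible by $R_{1}R_{2}^{2}$, by $R_{2}\e$ or by $\e^{3}$. As $|Q'|\le R_{1}$ and $|R_{1}R_{2}|\lesssim\eta^{2}$, such a monomial contributes $O(\eta^{3})$ to $(F,Q')$. Moreover, $(5R_{1}^{4}R_{2},Q')=-(R_{1}^{5},\px R_{2})$. By Lemma~\ref{le:inter}, we obtain
\begin{equation}\label{est:dp}
\dot p_{1}=2c_{Q}^{2}\eta^{2}+10\int Q^{3}Q'\e^{2}+O(z^{-1}\eta^{2}).
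\end{equation}

\textbf{Step 2.} The quadratic part. By~\eqref{equ:eps} and integration by parts,
\begin{align*}
\frac12\frac{\dd}{\dd t}\int\e^{2}\phi={}&-\frac32\int(\px\e)^{2}\px\phi+\frac12\int\e^{2}\left(\partial_{t}\phi+\px^{3}\phi+V\px\phi\right)\\
&-\frac12\int\e^{2}\phi\,\px V+(F,\px(\e\phi))+(\cM,\e\phi).
\end{align*}
Since $\phi=\chi\big(3\frac{x-x_{1}}{x_{2}-x_{1}}\big)$, the derivatives of $\phi$ above are $O(z^{-1})$. So the first line is $O(z^{-1}\eta^{2})$. Next,
\[
\phi\,\px V=20Q^{3}Q'+O(e^{-z}),\qquad(F,\px(\e\phi))=O(\eta^{3}).
\]
Finally, $(\cM_{1},\e)=0$ by~\eqref{equ:orth}, so that
\[
(\cM,\e\phi)=(\cM_{1},\e(\phi-1))+(\cM_{2},\e\phi)=O(e^{-\frac z6}\eta^{2}).
\]
Therefore
\[
\frac12\frac{\dd}{\dd t}\int\e^{2}\phi=-10\int Q^{3}Q'\e^{2}+O(z^{-1}\eta^{2}).
\]
We add this to~\eqref{est:dp} and divide by $-m_{0}^{2}$.
\end{proof}

\begin{lemma}[Scaling and distance]\label{le:system}
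We have
\[
\dot\nu=-b+O(z\eta^{\frac32}),\qquad\dot a=-\alpha z\eta^{2}+O(z^{\frac12}\eta^{2}),\qquad\dot\zeta=a+5zb+O(\eta).
\]
\end{lemma}

\begin{proof}
By~\eqref{equ:D}, we have
\begin{equation}\label{equ:dJ}
\dot J_{k}=m_{0}^{-1}\cD(\rho_{k})-\tfrac12\dot\lambda_{1}J_{k}.
\end{equation}
By~\eqref{est:J}, the last term is $O(\eta^{\frac32})$, $O(z^{\frac12}\eta^{2})$ and $O(z^{\frac32}\eta^{2})$ for $k=1,2,3$ respectively.

\smallskip
\textbf{Step 1.} The functions $\theta_{j}$. We claim that, up to errors $O(z^{\frac12}\eta^{2})$,
\begin{equation}\label{est:Dtheta}
\frac{\cD(\theta_{1})}{m_{0}}=\frac{p_{1}}{m_{0}^{2}}-\dot\lambda_{1},\qquad\frac{\cD(\theta_{2})}{m_{0}}=-\frac{p_{2}}{m_{0}^{2}}-2\dot\lambda_{1}+\dot\lambda_{2}.
\end{equation}
Indeed, $\partial_{t}\theta_{j}=-(\dot x_{j}+\dot\lambda_{j}y_{j})\px\theta_{j}$, and the identity $\cL\Lambda Q=-2Q$ reads
\[
\px^{3}\theta_{j}-\lambda_{j}^{-2}\px\theta_{j}+5R_{j}^{4}\px\theta_{j}=m_{0}^{-1}\sigma_{j}\lambda_{j}^{-\frac52}R_{j}.
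\]
Using~\eqref{est:fg} for the other part of $V$, we get
\begin{equation}\label{est:Ttheta}
\cT\theta_{j}=m_{0}^{-1}\sigma_{j}R_{j}+O\big(z^{\frac12}\eta e^{-\frac1{10}|y_{j}|}\big).
\end{equation}
Also $(F,\px\theta_{j})=O(\eta^{2})$. It remains to compute $(\cM_{k},\theta_{j})$.

The product $(\px R_{k},\theta_{j})=-(R_{k},\px\theta_{j})$ vanishes for $k=j$, because $(Q,\Lambda Q)=0$. For $k\neq j$, it is $O(\eta^{\frac32})$. Next, $\lambda_{k}^{-1}\Lambda_{k}R_{k}=2m_{0}\sigma_{k}\lambda_{k}^{-\frac12}\px\theta_{k}$, and
\[
(\px\theta_{j},\theta_{j})=-\tfrac12,\qquad(\px\theta_{2},\theta_{1})=O(\eta^{\frac32}),\qquad(\px\theta_{1},\theta_{2})=-1+O(\eta^{\frac32}).
\]
The second relation follows from~\eqref{est:fg} on $x\ge0$ and from the decay of $\px\theta_{2}$ on $x\le0$. The third follows from it by integration by parts. Hence, up to errors $O(z^{\frac12}\eta^{2})$,
\begin{equation}\label{est:Mtheta}
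\begin{aligned}
(\cM_{1},\theta_{1})&=-m_{0}\dot\lambda_{1},&\qquad(\cM_{2},\theta_{1})&=0,\\
(\cM_{1},\theta_{2})&=-2m_{0}\dot\lambda_{1},&\qquad(\cM_{2},\theta_{2})&=m_{0}\dot\lambda_{2}.
\end{aligned}
\end{equation}
This proves~\eqref{est:Dtheta}.

\smallskip
\textbf{Step 2.} Estimate on $\nu$. The function $g=\theta_{1}-\rho_{1}=\theta_{1}(1-\chi(-\eta y_{1}))$ is bounded and supported in $x\le-\eta^{-1}$. In this region, $V$, $\cM$ and the derivatives of $\theta_{1}$ are $O(\eta^{2}e^{-|x|/4})$. Since $|\dot z|\lesssim z\eta$, the derivatives $\partial_{t}$, $\px$, $\px^{2}$, $\px^{3}$ of $\chi(-\eta y_{1})$ are $O(z\eta)$, and they are supported in an interval of length $\eta^{-1}$. Therefore
\[
\|\cT g\|_{L^{2}}+\|\px g\|_{L^{2}}\lesssim z\eta^{\frac12},\qquad\cD(g)=O(z\eta^{\frac32}).
\]
By~\eqref{equ:dJ}, \eqref{est:Dtheta} and~\eqref{est:p}, we obtain
\begin{equation}\label{est:dJ1}
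\dot J_{1}=-b-\dot\lambda_{1}+O(z\eta^{\frac32}).
\end{equation}
This is the estimate on $\dot\nu=\dot\lambda_{1}+\dot J_{1}$.

\smallskip
\textbf{Step 3.} Estimate on $a$. By~\eqref{equ:dJ} and~\eqref{est:Dtheta},
\[
\dot J_{2}=-\frac{p_{1}+p_{2}}{m_{0}^{2}}-\dot\lambda_{1}+\dot\lambda_{2}+O(z^{\frac12}\eta^{2}).
\]
By~\eqref{est:zmu}, the terms $\dot\lambda_{j}$ cancel in $\dot a=\dot\mu+2\dot J_{2}$. The estimate on $\dot a$ then follows from~\eqref{est:p}.

\smallskip
\textbf{Step 4.} Estimate on $\zeta$. We claim that
\begin{equation}\label{est:dJ3}
\dot J_{3}=J_{2}+zb-z\dot\lambda_{1}+O(\eta).
\end{equation}
Write $\rho_{3}=h\rho_{2}$, with $h=(x_{2}-x)/\lambda_{1}$. At the time considered,
\[
h=z-y_{1}=-\lambda_{2}y_{2},\qquad\px h=-1,\qquad\partial_{t}h=\dot x_{2}-\dot\lambda_{1}h .
\]
We have
\[
\cT\rho_{3}=h\cT\theta_{2}-h\cT\theta_{1}+(\partial_{t}h)\rho_{2}-3\px^{2}\rho_{2}-V\rho_{2}.
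\]
By~\eqref{est:Ttheta}, the first term is $O_{L^{2}}(1)$ and the second is $-m_{0}^{-1}zR_{1}+O_{L^{2}}(1)$. The third is $\rho_{2}+O_{L^{2}}(z^{\frac32}\eta)$, and the last two are $O_{L^{2}}(1)$. Thus, by~\eqref{est:p},
\[
m_{0}^{-1}(\e,\cT\rho_{3})=J_{2}+zb+O(\eta).
\]
Next, $|\px\rho_{3}|\lesssim z$, so that $(F,\px\rho_{3})=O(z\eta^{2})$. Finally, $|\rho_{3}|\lesssim|y_{2}|$ gives $(\cM_{2},\rho_{3})=O(\eta)$, while $\rho_{3}=z\rho_{2}+O(|y_{1}|)$ and~\eqref{est:Mtheta} give
\[
(\cM_{1},\rho_{3})=z(\cM_{1},\theta_{2}-\theta_{1})+O(\eta)=-m_{0}z\dot\lambda_{1}+O(\eta).
\]
This proves~\eqref{est:dJ3}.

We now combine~\eqref{est:zmu}, \eqref{est:dJ1} and~\eqref{est:dJ3}. Since $|\dot zJ_{1}|\lesssim z\eta^{\frac32}$ and $z^{2}\eta^{\frac32}\lesssim\eta$,
\begin{align*}
\dot\zeta&=(\mu-z\dot\lambda_{1})+2(J_{2}+zb-z\dot\lambda_{1})+3z(b+\dot\lambda_{1})+O(\eta)\\
&=a+5zb+O(\eta).\qedhere
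\end{align*}
\end{proof}

\subsection{End of the proof of Proposition~\ref{prop:uni}}

\begin{proof}[Proof of Proposition~\ref{prop:uni}]
\textbf{Step 1.} Change of variable. From now on, $\beta$ stands for $\beta(\zeta)$. By~\eqref{est:size}, replacing $z$ by $\zeta$ in a power of $z$ or of $e^{-z}$ causes a relative error $O(z\eta^{\frac12})$, which is $O(\zeta^{-1})$. In particular, $\alpha\eta^{2}=3\zeta\beta^{2}(1+O(\zeta^{-1}))$. By~\eqref{est:boot}, we have $b\asymp\beta$ and $a\asymp\zeta\beta$. So Lemmas~\ref{le:b} and~\ref{le:system} read
\begin{equation}\label{equ:ODE}
\left\{
\begin{aligned}
\dot b&=-3\zeta\beta^{2}\big(1+O(\zeta^{-1})\big),&\quad\dot a&=-3\zeta^{2}\beta^{2}\big(1+O(\zeta^{-\frac12})\big),\\
\dot\zeta&=a+5\zeta b+O(\zeta^{\frac12}\beta),&\quad\dot\nu&=-b\big(1+O(\zeta^{-1})\big).
\end{aligned}
\right.
\end{equation}
For $z_{0}$ large, it follows that $\dot\zeta\asymp\zeta\beta>0$. We may thus use $\zeta$ as the variable. It increases up to $\zeta(0)=n+O(ne^{-\frac n4})$, so~\eqref{est:size} gives $z\le n+\frac12$. Moreover,
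\begin{equation}\label{est:time}
\frac{\dd t}{\dd\zeta}=\frac{\lambda_{1}^{3}}{\dot\zeta}\asymp\zeta^{-1}e^{\frac\zeta2}.
\end{equation}
Since $\zeta$ stays in $[z_{0}-1,n+1]$, we deduce that $T_{n}<\infty$.

\smallskip
\textbf{Step 2.} Closing the bootstrap. From~\eqref{equ:ODE},
\[
\frac{\dd}{\dd\zeta}(a-\zeta b)=\frac{\dot a-\zeta\dot b}{\dot\zeta}-b=O(\zeta^{\frac12}\beta)=O(e^{-\frac\zeta2}).
\]
By~\eqref{est:final}, we have $a-\zeta b=O(e^{-\frac n2})$ at $t=0$. Integrating over $[\zeta,\zeta(0)]$, we get $a-\zeta b=O(e^{-\frac\zeta2})$. Therefore
\begin{equation}\label{est:a}
a=\zeta b\big(1+O(\zeta^{-\frac12})\big),\qquad\dot\zeta=6\zeta b\big(1+O(\zeta^{-\frac12})\big).
\end{equation}
We insert this in~\eqref{equ:ODE} and use $(\beta^{2})'=-\beta^{2}(1+\zeta^{-1})$. This gives
\[
\frac{\dd}{\dd\zeta}(b^{2}-\beta^{2})=O(\zeta^{-\frac12}\beta^{2})=O(\zeta^{-\frac32}e^{-\zeta}),\qquad\frac{\dd}{\dd\zeta}\Big(\nu+\frac16\log\frac\zeta2\Big)=O(\zeta^{-\frac32}).
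\]
At $t=0$, by~\eqref{est:final} and~\eqref{est:size}, the two differentiated quantities are $O(n^{-1}\beta^{2}(n))$ and $O(n^{-1})$ respectively. Integrating over $[\zeta,\zeta(0)]$, we get
\[
b^{2}=\beta^{2}\big(1+O(\zeta^{-\frac12})\big),\qquad\nu+\frac16\log\frac\zeta2=O(\zeta^{-\frac12}).
\]
With~\eqref{est:a} and~\eqref{est:size}, this shows that the three quantities in the second line of~\eqref{est:boot} are all equal to $1+O(z^{-\frac12})$. Also, $|\mu|+\cN\lesssim z^{\frac12}e^{-\frac z2}$.

We now fix $z_{0}$ large. Then every inequality in~\eqref{est:boot}, except $z\ge z_{0}$, is strictly improved.

\smallskip
\textbf{Step 3.} Conclusion. On the bounded interval $(-T_{n},0]$, the quantities $\lambda_{j}^{\pm1}$, $\|u\|_{H^{1}}$ and $\dd\cG/\dd t$ are bounded. By Proposition~\ref{prop:Cauchy} and Lemma~\ref{le:modu}, the solution and its decomposition extend to $t=-T_{n}$ and slightly beyond. By Step 2 and the definition of $T_{n}$, we must have $z(-T_{n})=z_{0}$.

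We translate time by $T_{n}$, and then translate space so that $x_{1}(0)=0$. Let $u_{n}$ be the resulting solution on $[0,T_{n}]$. Since now $|\zeta(0)-z_{0}|\le1$, integrating~\eqref{est:time} gives
\[
1+t\asymp1+\int_{\zeta(0)}^{\zeta(t)}r^{-1}e^{\frac r2}\dd r\asymp z^{-1}e^{\frac z2},
\]
with constants that depend only on $z_{0}$. The other estimates in~\eqref{est:uni1}--\eqref{est:uni2} were obtained in Step 2 and in Lemmas~\ref{le:size} and~\ref{le:mod}.
\end{proof}

\section{Compactness argument}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1.} Estimates in the time variable. Let $u_{n}$ be given by Proposition~\ref{prop:uni}, with parameters $\cG_{n}$. Since $z(T_{n})=n$, estimate~\eqref{est:uni1} shows that $T_{n}\to\infty$. It also shows that, for $3\le t\le T_{n}$ and uniformly in $n$,
\begin{equation}\label{est:t1}
z=2\log t+O(\log\log t),\qquad\lambda_{1}=\log^{-\frac16}t\,\big(1+O(\log^{-\frac12}t)\big),
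\end{equation}
and that $\eta\asymp(t\log t)^{-1}$. Integrating the estimate on $\dd x_{1}/\dd t$ in~\eqref{est:uni2} from $x_{1}(0)=0$, we get
\begin{equation}\label{est:t2}
x_{1}=t\log^{\frac13}t\,\big(1+O(\log^{-\frac12}t)\big).
\end{equation}
Replacing $\lambda_{2}$ by $\lambda_{1}$ in $R_{2}$ changes this function by $O(|\mu|/\lambda_{1})$ in $H^{1}$. Hence
\begin{equation}\label{est:t3}
\bigg\|u_{n}(t)-\lambda_{1}^{-\frac12}\sum_{j=1,2}\sigma_{j}Q\Big(\frac{\cdot-x_{j}}{\lambda_{1}}\Big)\bigg\|_{H^{1}}\lesssim\frac{\cN+|\mu|}{\lambda_{1}}\lesssim\frac{1}{t\log^{\frac13}t}.
\end{equation}
Finally, fix $T>0$ and consider the indices $n$ with $T_{n}>T$. On $[0,T]$, the solutions $u_{n}$ are uniformly bounded in $H^{1}$. The parameters $\cG_{n}$ are uniformly Lipschitz there, and they stay in a compact subset of $(0,\infty)^{2}\times\RR^{2}$.

\smallskip
\textbf{Step 2.} Compactness of the initial data. Fix $T\ge3$, and let $\psi_{A}(x)=1-\chi(|x|/A)$ for $A\ge1$. Kato's identity~\cite{Kato} gives, on $[0,T]$,
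\[
\frac{\dd}{\dd t}\int u_{n}^{2}\psi_{A}=\int\Big(\frac53u_{n}^{6}-3(\px u_{n})^{2}\Big)\psi_{A}'+\int u_{n}^{2}\psi_{A}'''=O_{T}(A^{-1}).
\]
We integrate over $[0,T]$ and use~\eqref{est:t3} at time $T$, where the parameters lie in a compact set. This yields
\[
\limsup_{A\to\infty}\ \limsup_{n\to\infty}\int u_{n}^{2}(0)\psi_{A}\lesssim T^{-2}.
\]
Since $T$ is arbitrary, the left-hand side is zero. The sequence $u_{n}(0)$ is also bounded in $H^{1}$. Therefore a subsequence converges to some $u_{0}\in H^{1}$, in $L^{2}$ and hence in $H^{\frac12}$. By the Arzel\`a-Ascoli theorem, we may also assume that $\cG_{n}$ converges locally uniformly on $[0,\infty)$ to a continuous function $(\lambda_{1},\lambda_{2},x_{1},x_{2})$. We set $\lambda=\lambda_{1}$.

\smallskip
\textbf{Step 3.} Passing to the limit. Let $u$ be the solution with $u(0)=u_{0}$. Fix $T>0$, and let $A$ bound $\|u_{n}\|_{H^{1}}$ on $[0,T]$. We apply Proposition~\ref{prop:Cauchy}, with $r=\frac12$ and $r'=1$, on successive intervals of length $\tau(\frac12,A)$. It shows that $u\in C([0,T];H^{1})$ and that $u_{n}(t)\to u(t)$ in $H^{\frac12}$ for $t\in[0,T]$. By the uniform bound, this convergence also holds weakly in $H^{1}$.

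Thus $u\in C([0,\infty);H^{1})$, and~\eqref{est:t1}--\eqref{est:t3} pass to the limit for every $t\ge3$. Since $x_{2}-x_{1}=\lambda z$, this proves~\eqref{est:main1} and~\eqref{est:main2}. Lastly, \eqref{est:t3} gives
\[
\|\px u(t)\|_{L^{2}}=\lambda^{-1}\|Q'-Q'(\cdot-z)\|_{L^{2}}+O(t^{-1}),
\]
and~\eqref{est:main3} follows from~\eqref{est:t1}.
\end{proof}

\end{document}
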